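\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cs}{\mathbf{cs}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Homology $3$-tori and the mod $2$ degree]
{The Casson invariant of a homology $3$-torus\\ and the mod $2$ degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

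\begin{document}

\begin{abstract}
Ruberman and Saveliev showed that the Casson-type invariant of a homology
$3$-torus is an integer whose parity is that of the triple cup product. We
give a short proof. The parity of the invariant is the mod $2$ degree of a
map between finite dimensional manifolds which is equivariant for an action
of $\Z_2\oplus\Z_2$. As in Borsuk's theorem on odd maps, the degree can be
computed on the fixed point sets, where the map is either a diffeomorphism
or empty. The proof needs no more analysis than the definition of the
invariant does.
\end{abstract}

\maketitle

\section{Introduction}

Casson's invariant of an integral homology sphere~\cite{AM} is an integer
lift of the Rohlin invariant and, by a theorem of Taubes~\cite{Taubes}, it is
also a count of flat connections. To explain the first fact by means of the
second, Ruberman and Saveliev~\cite{RS} used the Floer exact triangle to
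reduce it to a congruence for homology $3$-tori, which they proved by gauge
theory. The purpose of this paper is to give a simpler proof of that
congruence.

Here is the setting. Let $Y$ be a \emph{homology $3$-torus}, that is, a closed
oriented $3$-manifold with $H_*(Y;\Z)\cong H_*(T^3;\Z)$. Given a non-zero class
$w\in H^2(Y;\Z_2)$, choose a $U(2)$--bundle over $Y$ whose first Chern class
reduces to $w$. The Casson invariant $\lambda'''(Y,w)$ is half the Euler
characteristic of the instanton Floer homology of this bundle. In other words,
it is half the signed number of suitably perturbed projectively flat
connections with fixed determinant.

\begin{theorem}[Ruberman--Saveliev]\label{T:main}
Let $Y$ be a homology $3$-torus and $a_1,a_2,a_3$ a basis of $H^1(Y;\Z)$. For
every non-zero $w\in H^2(Y;\Z_2)$, the number $\lambda'''(Y,w)$ is an integer,
and
\[
\lambda'''(Y,w)\equiv(a_1\cup a_2\cup a_3)\,[Y]\pmod 2 .
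\]
\end{theorem}

Write $\rho'''(Y)\in\Z/2\Z$ for the sum of the Rohlin invariants of the eight
spin structures on $Y$. By work of Kaplan~\cite[Lemma 6.3]{Kaplan} and
Turaev~\cite{Turaev}, this sum equals the triple cup product modulo $2$. As
in~\cite{RS}, the theorem therefore has the following consequence.

\begin{corollary}
For $Y$ and $w$ as above, $\lambda'''(Y,w)$ reduces modulo $2$ to $\rho'''(Y)$.
\end{corollary}

We know of two earlier routes to Theorem~\ref{T:main}. The original one counts
the orbits of $H^1(Y;\Z_2)$ in the moduli space. Much of the effort goes into
making every orbit non--degenerate while keeping the symmetry. This takes a
cohomology calculation for the orbits with two elements, and control of the
Hessians of holonomy perturbations, by way of covering spaces and results of
Herald~\cite{Herald}, for those with four. Scaduto and Stoffregen~\cite{SS}
extended the theorem to other $3$-manifolds, relying on the same perturbation
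theory. The second route is due to Poudel~\cite{Poudel}, who obtained the
sharper result that $\lambda'''(Y,w)$ is, up to sign, the square of the triple
cup product. His surgery argument rests on the Floer exact triangle, Taubes'
theorem, and Casson's surgery formula. None of these tools is needed below.

We keep the symmetry of~\cite{RS}, but we do not look for a non--degenerate
perturbation which is invariant under all of it. Instead we let the group move
the perturbations. Split $H^1(Y;\Z_2)=K\oplus\langle c\rangle$, where
$K\cong\Z_2\oplus\Z_2$ is the annihilator of $w$. The involution $c$ acts
freely, and dividing by it accounts for the factor of one half. As the
perturbation ranges over a small ball $U$ in a suitable representation of $K$,
the perturbed moduli spaces, taken modulo $c$, sweep out a finite dimensional
manifold. The parity of $\lambda'''(Y,w)$ is the mod $2$ degree of the
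projection of this manifold to $U$. Because the Hessian of the Chern--Simons
function is self-adjoint, an elementary argument shows that the degree does not
change on passing to the fixed points of $K$. Finally, modulo $c$ there is
exactly one connection fixed by $K$ if the triple cup product is odd, and there
is none if it is even.

Several ingredients come from earlier work. The link between two--orbits and
the cup product is the main idea of~\cite{RS}. Their description by real line
bundles, and the fact that invariant perturbations do not move them, can be
found in~\cite{SS}. Dividing by a freely acting subgroup of $H^1(Y;\Z_2)$ is a
familiar device in Floer theory; see~\cite{KM:unknot}.
Proposition~\ref{P:degree} is a variant of Borsuk's theorem~\cite{Borsuk}, of a
kind well known in equivariant degree theory~\cite{tD,KB}; we include its
proof. Localization in a finite dimensional model has been used to compute
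Seiberg--Witten invariants modulo $2$, for instance by
Baraglia~\cite{Baraglia}. What is new here, as far as we know, is the use of
such an argument in place of equivariant transversality for the Chern--Simons
function.


\section{The invariant $\lambda'''$}

This section fixes notation and states the standard facts that enter the
definition of $\lambda'''$. We write $G=H^1(Y;\Z_2)$ and denote cup products by
juxtaposition. Since $H_1(Y;\Z)$ is free, each $a\in G$ is pulled back from the
circle, and so $a^2=0$. Let $L_a$ be the flat Euclidean line bundle with
$w_1(L_a)=a$.

\subsection{The bundles}

Let $V\to Y$ be a Hermitian bundle of rank two with $c_1(V)\equiv w\pmod 2$, and
let $E=\su(V)$ be its adjoint $SO(3)$--bundle. For dimension reasons
$V\cong\mathbb C\oplus\det V$. Hence $E\cong\R\oplus\det V$, so that $w_2(E)=w$
and $w_3(E)=0$.

Let $\A$ be the space of unitary connections on $V$ which induce a fixed
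connection on $\det V$. We identify it with the space of $SO(3)$ connections on
$E$. Let $\G$ be the group of unitary automorphisms of $V$ with determinant
one, and put $\B=\A/\G$. A metric on $Y$ and the usual Sobolev completions are
understood. A connection is \emph{irreducible} if $E$ has no non-zero parallel
section or, equivalently, if its stabilizer in $\G$ is $\{\pm1\}$. Such
connections form an open subset $\B^*\subset\B$, which is a Hilbert manifold.

An element $g$ of the $SO(3)$ gauge group $\bar\G$ of $E$ has two local lifts
$\pm u$ to $SU(V)$. Their monodromy is a class $\eta(g)\in G$, and the sequence
\[
1\longrightarrow\G/\{\pm1\}\longrightarrow\bar\G
\overset{\eta}{\longrightarrow}G\longrightarrow 0
\]
is exact. (To see that $\eta$ is onto, conjugate by $\diag(t,1)$ for maps
$t:Y\to U(1)$.) Thus $G$ acts on $\B$, and its orbits are the isomorphism
classes of $SO(3)$ connections on $E$.

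\subsection{Projectively flat connections}

The critical points of the Chern--Simons function $\cs:\B\to\R/\Z$ are the
\emph{projectively flat} connections, those which are flat on $E$. They form
the moduli space $\M$. It lies in $\B^*$: the orthogonal complement of a
parallel section of $E$ would be a flat oriented plane bundle, whose Euler class
would be a torsion lift of $w\neq0$ to the free group $H^2(Y;\Z)$.

We use the usual holonomy perturbations of $\cs$. Fix solid tori
$\gamma_1,\dots,\gamma_m:S^1\times D^2\to Y$ which agree near $\{1\}\times D^2$
and whose cores generate $\pi_1(Y)$. The holonomy of $A\in\A$ around
$\gamma_i(S^1\times\{z\})$ has determinant independent of $A$. Dividing by a
square root of this determinant, chosen smoothly in $z\in D^2$, we obtain an
$m$-tuple $\hol_z(A)\in SU(2)^m$, defined up to simultaneous conjugation. Fix a
bump form $\nu$ on $D^2$ of integral one. A \emph{perturbation} is a function
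$\B\to\R$ of the form
\[
h_\phi(A)=\int_{D^2}\phi(\hol_z(A))\,\nu(z),
\]
where $\phi:SU(2)^m\to\R$ is smooth and conjugation invariant. Acting on $[A]$
by $a\in G$ multiplies the $i$-th entry of $\hol_z(A)$ by $(-1)^{a(\gamma_i)}$.
Therefore $G$ acts linearly on the vector space of perturbations. The
$L^2$--gradient $\zeta(A,h)\in\Omega^1(Y;E)$ of $\cs+h$ at $A$ is equivariant:
\begin{equation}\label{E:equiv}
\zeta(gA,\,\eta(g)h)=g\,\zeta(A,h),\qquad g\in\bar\G .
\end{equation}

\subsection{Definition of $\lambda'''$}

Let $W$ be any finite dimensional vector space of perturbations, and let
\[
\mathcal Z=\{\,([A],h)\in\B\times W\mid\zeta(A,h)=0\,\}.
\]
Denote its fiber over $h\in W$ by $\M_h$, so that $\M_0=\M$. The following facts
belong to the foundations of instanton homology~\cite{Floer,Taubes}; see
\cite[Sections 5.5 and 5.6]{Donaldson} and \cite[Section 3]{KM:knot}. They make
no reference to the action of $G$.

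\begin{enumerate}
\item[(F1)] Over $\B^*\times W$, the gradient $\zeta$ is a smooth section of the
Hilbert bundle with fibers $\ker d_A^*\subset\Omega^1(Y;E)$. At a zero of
$\zeta$, its derivative along $\B^*$ is the Hessian $\Hs=\Hs_{A,h}$. This
operator is Fredholm and self-adjoint, so its image is the $L^2$--orthogonal
complement of its kernel. If $h=0$ then $\ker\Hs=H^1(Y;\ad A)$, the cohomology
with coefficients in the flat bundle $E$.
\item[(F2)] The projection $\mathcal Z\to W$ is proper (Uhlenbeck compactness).
\item[(F3)] If $h\in W$ is small and \emph{non--degenerate}, meaning that
$\ker\Hs_{A,h}=0$ for all $[A]\in\M_h$, then
\[
\lambda'''(Y,w)=\frac12\sum_{[A]\in\M_h}(-1)^{\mu(A)} .
\]
Here $\mu$ is the mod $2$ Floer index, whose differences are given by spectral
flow.
\end{enumerate}

The formula in (F3) is the definition of $\lambda'''$. The sum is the Euler
characteristic of the Floer homology, and does not depend on which holonomy
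perturbation is used to compute it. About the signs we need only the following
well known fact; compare \cite[pages 239--240]{BD}.

\begin{lemma}\label{L:sign}
If $h$ is as in \textup{(F3)} and is fixed by $a\in G$, then the action of $a$ on
$\M_h$ preserves $\mu$.
\end{lemma}

\begin{proof}
Let $\eta(g)=a$, and let $E_g\to S^1\times Y$ be the mapping torus of $g$. The
spectral flow from $A$ to $gA$ is, up to sign, the index of the
anti-self-duality operator on $E_g$, to which $h$ contributes only a compact
term. Since $S^1\times Y$ has zero Euler characteristic and signature, this
index is the even number $-2p_1(E_g)[S^1\times Y]$.
\end{proof}


\section{The two--orbits}

In this section we study the stabilizers of the action of $G$ on all of $\B$,
with no flatness assumption. By Poincar\'e duality,
\[
K=\{\,a\in G\mid aw=0\,\}
\]
has index two in $G$, so $K\cong\Z_2\oplus\Z_2$. Fix, for the rest of the paper,
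an element $c\in G\setminus K$. The triple cup product on $G$ is alternating, so
it takes the same value on every basis. Call $Y$ \emph{odd} or \emph{even}
according to this value, which is the right hand side of the congruence in
Theorem~\ref{T:main}. Superscripts will denote fixed point sets.

\begin{lemma}\label{L:stab}
If a non-zero $a\in G$ fixes $[A]\in\B$, then $E$ has an $A$--parallel subbundle
isomorphic to $L_a$, and $a\in K$. In particular, $c$ acts freely on $\B$.
\end{lemma}

\begin{proof}
Choose $g\in\bar\G$ with $\eta(g)=a$ and $gA=A$. Its local lifts $\pm u$ are
parallel, so $\tr u$ is locally constant. Continuation around a loop on which
$a$ is non-zero turns $u$ into $-u$, hence $\tr u=0$. A traceless element of
$SU(2)$ lies in $\su(2)$. Thus $\pm u$ span a parallel line subbundle of $E$
with monodromy $a$. Write $E=L_a\oplus F$. Then $w_1(F)=a$, and the Whitney
formula gives $w=w_2(F)+a^2=w_2(F)$ and $0=w_3(E)=a\,w_2(F)=aw$.
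\end{proof}

\begin{proposition}\label{P:fixed}
If $Y$ is even then $\B^K$ is empty. If $Y$ is odd then $\B^K$ consists of two
points, which are interchanged by $c$. These points belong to $\M_h$ for every
$K$--invariant perturbation $h$.
\end{proposition}

\begin{proof}
Let $a,b$ be a basis of $K$, and consider the flat $SO(3)$--bundle
\[
E_0=L_a\oplus L_b\oplus L_{a+b},\qquad w_2(E_0)=ab+(a+b)^2=ab .
\]
Both $ab$ and $w$ are annihilated by $a$ and $b$, while $cw\neq0$. By Poincar\'e
duality, $ab=w$ if and only if $abc\neq0$. Since $SO(3)$--bundles over $Y$ are
classified by $w_2$, we see that $E\cong E_0$ if and only if $Y$ is odd.

Suppose that $[A]\in\B^K$. By Lemma~\ref{L:stab}, $E$ contains parallel copies
of $L_a$, $L_b$ and $L_{a+b}$. The orthogonal projection from one of them to
another is parallel and cannot be an isomorphism, so it is zero. Hence
$(E,A)\cong E_0$ as bundles with connection. It follows that $Y$ is odd and that
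$\B^K$ lies in a single $G$--orbit.

Conversely, let $Y$ be odd and let $A$ be the flat connection on $E\cong E_0$.
It is irreducible, and it is fixed by the group
$\Delta\cong\Z_2\oplus\Z_2$ of diagonal automorphisms of $E_0$ with entries
$\pm1$ and determinant one. By irreducibility $\eta$ is injective on $\Delta$,
and so $\eta(\Delta)=K$ by Lemma~\ref{L:stab}. Thus $[A]$ has stabilizer $K$,
and $\B^K=\{[A],c[A]\}$. If $h$ is $K$--invariant then, by~\eqref{E:equiv}, the
$E$--valued form $\zeta(A,h)$ is fixed by $\Delta$. But $\Delta$ fixes no
non-zero vector of $E$, so $\zeta(A,h)=0$. The same applies to $c[A]$, which is
also isomorphic to $E_0$.
\end{proof}


\section{Perturbations}

We now assemble the perturbed moduli spaces into a finite dimensional
$G$--manifold. Only first derivatives of perturbations have to be prescribed,
and only at projectively flat connections.

\subsection{The space of perturbations}

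The next lemma is the usual one on the abundance of holonomy perturbations,
carried out modulo the free involution $c$.

\begin{lemma}\label{L:W}
There is a finite dimensional space $W$ of perturbations, preserved by $G$ and
fixed pointwise by $c$, such that the map $W\to H^1(Y;\ad A)^*$ given by
$h\mapsto dh_A$ is onto for every $[A]\in\M$.
\end{lemma}

\begin{proof}
Let $X$ be the manifold of conjugacy classes of those $m$-tuples in $SU(2)^m$
whose centralizer is $\{\pm1\}$. The group $G$ acts on $X$ by changing signs,
and every $\phi\in C^\infty(X)$ with compact support defines a perturbation
$h_\phi$.

Because the $\gamma_i$ generate $\pi_1(Y)$, the holonomy $\hol_z$ and its
derivative give injections
\[
r:\M\to X\quad\text{and}\quad dr:H^1(Y;\ad A)\to T_{r(A)}X .
\]
Indeed, two projectively flat connections $A,A'\in\A$ induce a flat connection
on $\Hom(V,V)$, so an element of $SU(2)$ conjugating $\hol_z(A)$ to $\hol_z(A')$
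extends by parallel transport to an element of $\G$ taking $A$ to $A'$. (The
case $A'=A$ shows that $r$ takes values in $X$.) Likewise, the derivative of
$\hol_z$ along a $d_A$--closed form lists the values of the corresponding
cocycle $\pi_1(Y)\to\su(2)$ on the generators, and it is tangent to the
conjugacy class only if that cocycle is a coboundary. Changing $z$ merely moves
the base point, so $r$ and $dr$ are independent of $z$. Consequently
$dh_\phi=d\phi\circ dr$ on $H^1(Y;\ad A)$.

The map $r$ is equivariant, so $c$ fixes no point $p\in r(\M)$ by
Lemma~\ref{L:stab}. Choose a chart about $p$ which is disjoint from its image
under $c$, cut off the coordinate functions away from $p$, and add to each its
translate by $c$. This gives $c$--invariant functions whose differentials span
$T^*X$ near $p$. As $r(\M)$ is compact, finitely many such functions $\phi_j$
have differentials spanning $T^*X$ at every point of $r(\M)$. Let $W$ be the
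span of the $h_{\phi_j}$ and their $G$--translates. All of these are fixed by
$c$ because $G$ is abelian.
\end{proof}

\subsection{The parametrized moduli space}

Fix $W$ as in Lemma~\ref{L:W}, with a $G$--invariant inner product. For an open
ball $U\subset W$ centered at the origin, let
\[
N=\{\,([A],h)\in\mathcal Z\mid h\in U\,\},\qquad f:N\to U,\quad f([A],h)=h .
\]
The group $G$ acts diagonally on $N$ by~\eqref{E:equiv}. The map $f$ is
equivariant, and it is proper by (F2).

\begin{proposition}\label{P:model}
If $U$ is small enough, then $N$ is a smooth submanifold of $\B^*\times U$, and
\begin{enumerate}
\item[(a)] $h\in U$ is a regular value of $f$ if and only if it is
non--degenerate;
\item[(b)] for every $x\in N$, the spaces $T_xN$ and $W$ are isomorphic as
representations of the stabilizer $G_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a point $x=([A],h)\in\mathcal Z$ with $A$ irreducible, the derivative of
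$\zeta$ is $(\alpha,k)\mapsto\Hs\alpha+\nabla k(A)$, where $k\in W$. Let
$q(k)$ be the $L^2$--orthogonal projection of $\nabla k(A)$ to $\ker\Hs$. By
(F1), the derivative is onto exactly when $q:W\to\ker\Hs$ is onto, and by
Lemma~\ref{L:W} this is so when $h=0$. Thus the points of $\mathcal Z$ at which
$A$ is irreducible and the derivative is onto form an open set containing
$\M\times\{0\}$. By (F2) this set contains $N$ once $U$ is small. The implicit
function theorem then makes $N$ a manifold, with
$T_xN=\{\,(\alpha,k)\mid\Hs\alpha+\nabla k(A)=0\,\}$. We obtain an exact
sequence of representations of $G_x$,
\[
0\longrightarrow\ker\Hs\longrightarrow T_xN
\overset{df}{\longrightarrow}W\overset{q}{\longrightarrow}\ker\Hs
\longrightarrow 0 .
\]
Part (a) is immediate. Since the same representation appears at both ends,
$T_xN$ and $W$ have the same character, which proves (b).
\end{proof}


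\section{The mod $2$ degree}

This section is elementary differential topology. Recall that a proper smooth
map $f$ from a manifold to a connected manifold of the same dimension has a
degree $\deg_2f\in\Z_2$. It is the parity of the number of preimages of any
regular value, and it is invariant under proper homotopies.

\begin{proposition}\label{P:degree}
Let $\Gamma=(\Z_2)^n$ act smoothly on a manifold $M$ and orthogonally on a finite
dimensional space $W$. Suppose that $T_xM\cong W$ as representations of
$\Gamma_x$ for every $x\in M$. Let $U\subset W$ be an open ball centered at the
origin, $f:M\to U$ a proper smooth equivariant map, and
$f^\Gamma:M^\Gamma\to U^\Gamma$ its restriction. Then
$\deg_2f=\deg_2f^\Gamma$.
\end{proposition}

\begin{proof}
For $\tau\in\Gamma$ and $x\in M^\tau$ we have
$T_x(M^\tau)=(T_xM)^\tau\cong W^\tau$, so $f^\tau:M^\tau\to U^\tau$ satisfies the
hypotheses for the group $\Gamma/\langle\tau\rangle$. By induction, we may
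assume that $\Gamma$ is generated by a single involution $\tau$. Let $W^\pm$ be
its eigenspaces, and write $f=(f^+,f^-)$. Choose a regular value $y\in U^\tau$
of $f^\tau$, with preimages $x_1,\dots,x_s\in M^\tau$. We will change $f$ twice.
Each change is equivariant, small and compactly supported, so it preserves
$\deg_2f$; and neither one alters $f^\tau$.

First we make the $x_i$ regular points of $f$. Choose disjoint equivariant
charts centered at these points, with coordinates $(u,v)\in W^+\oplus W^-$. In
each chart, replace $f^-$ by $f^-+\ep\beta(u,v)\,v$, where $\beta$ is an
invariant bump function equal to one near the origin. By equivariance, the new
derivative at $x_i$ is block diagonal, with blocks $df^\tau$ and
$\partial_vf^-+\ep I$. Both are invertible for small $\ep\neq0$.

The $x_i$ are now isolated in $f^{-1}(y)$, so the rest of this fiber is a compact
subset of the open set $M_0=M\setminus M^\tau$, on which $\tau$ acts freely. View
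$f-y$ as a section of the vector bundle $(M_0\times W)/\tau\to M_0/\tau$. Its
zero set is compact, so by the ordinary transversality theorem a small change
with compact support in $M_0/\tau$ makes it transverse to zero. Then $y$ is a
regular value of $f$, and $f^{-1}(y)$ consists of $x_1,\dots,x_s$ together with
free orbits of $\tau$. Hence $\deg_2f=s=\deg_2f^\tau$ in $\Z_2$.
\end{proof}


\section{Proof of Theorem~\ref{T:main}}

Take $f:N\to U$ as in Proposition~\ref{P:model}, with $U$ small enough for (F3)
to apply. The involution $c$ acts trivially on $U$, and freely on $N$ by
Lemma~\ref{L:stab}. Hence $M=N/c$ is a manifold, and $f$ descends to a proper
$K$--equivariant map $\bar f:M\to U$.

Let $h\in U$ be a regular value of $\bar f$, and so of $f$. It is
non--degenerate by Proposition~\ref{P:model}(a). By Lemma~\ref{L:sign}, the two
points of each $c$--orbit in $\M_h=f^{-1}(h)$ have the same sign. Therefore (F3)
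expresses $\lambda'''(Y,w)$ as a sum of terms $\pm1$, one for each point of
$\bar f^{-1}(h)$. This shows that $\lambda'''(Y,w)$ is an integer whose parity
is $\deg_2\bar f$.

If $a\in K$ fixes the image in $M$ of a point $x\in N$, then either $a$ or $a+c$
fixes $x$. The second possibility is ruled out by Lemma~\ref{L:stab}. It follows
that $M^K=N^K/c$ and, by Proposition~\ref{P:model}(b), that
Proposition~\ref{P:degree} applies to $\bar f$ with $\Gamma=K$. Thus
\[
\lambda'''(Y,w)\equiv\deg_2\bar f=\deg_2\bar f^K\pmod 2 .
\]
By Proposition~\ref{P:fixed} we have $N^K=\B^K\times U^K$, so $\bar f^K$ is the
projection
\[
(\B^K/c)\times U^K\longrightarrow U^K .
\]
The same proposition says that $\B^K/c$ is a point if $Y$ is odd and is empty if
$Y$ is even. Hence $\deg_2\bar f^K\equiv(a_1\cup a_2\cup a_3)\,[Y]\pmod 2$, and
the theorem is proved. \qed


\end{document}
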